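\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Smp}{Sp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\pmt}{pm}
\newcommand{\SP}{\#\mathrm{P}}
\newcommand{\ETH}{\#\mathrm{ETH}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Complexity of the Weingarten function]{The complexity of the Weingarten function of the unitary, orthogonal and symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
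We prove that the exact evaluation of the Weingarten function is $\SP$-hard for the unitary, orthogonal and symplectic groups, even when the dimension is a fixed multiple of the degree. In particular it is $\SP$-hard to integrate a multilinear monomial against the Haar measure. The cumulants of the unitary Weingarten function are hard as well, hence computing monotone Hurwitz numbers is $\SP$-complete. We also compute the unitary function of a permutation of $n$ points with $\ell$ cycles in time $4^{\ell}n^{O(1)}$. Under the counting exponential time hypothesis, $4^\ell$ cannot be replaced by $2^{o(\ell)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be one of the compact groups $\U(d)$, $\Ort(d)$, $\Smp(d)$. The Haar integral over $G$ of any polynomial in the matrix entries is an explicit linear combination of values of one function, the Weingarten function of $G$. For the unitary group and $d\geq n$ this function is itself the integral of a monomial,
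\begin{equation}\label{eq:monomial}
\Wg(\sigma,d)=\int_{\U(d)} U_{11}\cdots U_{nn}\,\overline{U_{1\sigma(1)}}\cdots\overline{U_{n\sigma(n)}}\;dU,\qquad \sigma\in S_n,
\end{equation}
and it depends only on the cycle type of $\sigma$. Its study goes back to Weingarten \cite{Wei}. Character expansions were obtained by Collins \cite{Col}, Collins and \'Sniady \cite{CS}, and Collins and Matsumoto \cite{CM09}.

Exact values of these functions are in constant use in random matrix theory and quantum information, and several software packages compute them \cite{FKN,GK,PP}. The general methods either sum over all partitions of $n$ or solve a linear system, such as that of \cite{CM17}, with at least one unknown for each partition. Their cost is therefore superpolynomial in $n$. The problem treated here is whether this can be avoided. We know of no earlier lower bound.

The closest results concern a single irreducible character of $S_n$. Hepler \cite{Hep} proved that its evaluation is $\SP$-hard, and Ikenmeyer, Pak and Panova \cite{IPP} determined the complexity of deciding its vanishing and its sign, by relating characters to a packing problem. This does not decide our question, because the Weingarten function is one fixed combination of all the characters, and such combinations can be trivial. With $H_\lambda$ the product of the hook lengths of $\lambda$ and $C_\lambda(d)$ its content polynomial, a permutation $\sigma$ with $\ell$ cycles satisfies
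\[
\sum_{\lambda\vdash n}\frac{C_\lambda(d)}{H_\lambda}\,\chi^\lambda(\sigma)=d^{\ell},
\qquad
\sum_{\lambda\vdash n}\frac{1}{H_\lambda C_\lambda(d)}\,\chi^\lambda(\sigma)=\Wg(\sigma,d).
\]
Moreover the integral \eqref{eq:monomial} never vanishes and its sign is that of $\sigma$ \cite{MN}, so the questions which are hard in \cite{IPP} are trivial for it.

We first show that \eqref{eq:monomial} is $\SP$-hard to compute, already for $d=n$ (Theorem \ref{thm:unitary}). We extend this to the cumulants (Theorem \ref{thm:cumulant}) and give an algorithm whose exponential dependence on the number of cycles is optimal, up to the base, under the counting exponential time hypothesis (Theorem \ref{thm:algorithm}). Next we prove hardness for the orthogonal and symplectic groups (Theorems \ref{thm:orthogonal} and \ref{thm:symplectic}). As an application we find that counting monotone factorizations, transitive or not, is $\SP$-complete (Theorem \ref{thm:hurwitz}). The proofs rest on the poles of the Weingarten function, regarded as a rational function of $d$. At a suitable pole only one rectangular diagram contributes to the highest order, and its contribution counts packings. The pole lies outside the range of dimensions in which \eqref{eq:monomial} makes sense, but it can be reached from that range by interpolation, or $p$-adically.

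\section{Complexity for unitary groups}

\subsection{Character expansion}

Our notation for symmetric functions is that of \cite{Mac}. For a partition $\mu\vdash n$ we write $\ell(\mu)$ for the number of parts and $z_\mu$ for the order of the centralizer of a permutation of type $\mu$. The content of the box in row $i$ and column $j$ of a diagram is $c(i,j)=j-i$, and $C_\lambda(d)=\prod_{\square\in\lambda}(d+c(\square))$.

By \cite{Col} and \cite[Proposition 2.3]{CS}, together with the hook--content formula, the integral \eqref{eq:monomial} for $\sigma$ of type $\mu$ equals
\begin{equation}\label{eq:wgU}
\Wg(\mu,d)=\sum_{\lambda\vdash n}\frac{\chi^\lambda(\mu)}{H_\lambda\,C_\lambda(d)}.
\end{equation}
We use the right-hand side to define $\Wg(\mu,d)$ as a rational function of $d$. For an integer $d<n$ the integration formula of \cite{CS} uses instead the sum restricted to $\ell(\lambda)\leq d$. We call this the truncated function; it appears only in Theorem \ref{thm:algorithm}.

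All inputs are written in unary. For $\mu$ this amounts to giving a permutation of type $\mu$. Outputs are fractions written in binary.

Let $\pmt(\Gamma)$ be the number of perfect matchings of a bipartite graph $\Gamma$. We call a function of $\mu$, and possibly of further parameters, \emph{matching-hard} if for a graph with $r$ edges one can compute $\pmt(\Gamma)$ in time polynomial in the size of $\Gamma$ with an oracle for this function, all queries having $\ell(\mu)=3r$. The definition is chosen in view of two known results. Computing $\pmt$ is $\SP$-hard \cite{Val}. Under the counting exponential time hypothesis $\ETH$ of \cite{DHMTW}, it cannot be done in time $2^{o(r)}$ \cite{Cur}. Hence:
\begin{quote}
\emph{A matching-hard function is $\SP$-hard under polynomial time Turing reductions. Under $\ETH$ it cannot be computed in time $2^{o(\ell(\mu))}$ times a polynomial in the length of the input.}
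\end{quote}

Put $D(d)=\prod_{|c|\leq 2n}(d+c)^n$ and $\delta=\deg D=n(4n+1)$. We say that a family of rational functions $R_\mu(d)$ is \emph{tame} if $(2n)!\,D R_\mu$ is a polynomial of degree at most $\delta$ whose coefficients are integers of bit length $n^{O(1)}$. Since $H_\lambda$ divides $n!$ and $|\chi^\lambda(\mu)|\leq n!$, the family \eqref{eq:wgU} is tame.

\begin{lemma}\label{lem:interpolation}
A member $R_\mu$ of a tame family can be computed in polynomial time from its values at any $\delta+1$ integers larger than $2n$. It can also be computed in polynomial time from the coefficients of $d^0,d^{-1},\dots,d^{-\delta}$ in its expansion at infinity.
\end{lemma}

\begin{proof}
In the first case we interpolate the polynomial $DR_\mu$. In the second we multiply the truncated expansion by $D$ and keep the nonnegative powers of $d$.
\end{proof}

\subsection{Packings}

Let $\mu\vdash ra$. A \emph{packing} of $\mu$ is a map from $\{1,\dots,\ell(\mu)\}$ to the set of bins $\{1,\dots,r\}$ such that the parts sent to each bin have sum $a$. The number $N_r(\mu)$ of packings is the coefficient of $(x_1\cdots x_r)^a$ in $p_\mu(x_1,\dots,x_r)$. Equivalently,
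\begin{equation}\label{eq:har}
h_a^r=\sum_{\mu\vdash ra}N_r(\mu)\,\frac{p_\mu}{z_\mu}.
\end{equation}
If $B\nu$ denotes the partition $\nu$ with all parts multiplied by $B$, then $N_r(B\nu)=N_r(\nu)$.

The following construction is a counting version of the classical reduction of three-dimensional matching to $4$-partition \cite{GJ}. It is enough to consider bipartite graphs with at least two edges, no isolated vertex and two classes of equal size, since in all other cases $\pmt$ is trivial to compute.

\begin{proposition}\label{prop:packing}
Given such a graph $\Gamma$ with $r$ edges, one can construct in polynomial time an integer $b=r^{O(1)}$ and a partition $\nu\vdash rb$ with $3r$ parts such that $b>3r$, $b\equiv1 \pmod{r(2r-1)}$, and
\begin{equation}\label{eq:count}
N_r(\nu)=r!\prod_{v}(\deg v-1)!\;\pmt(\Gamma).
\end{equation}
\end{proposition}

\begin{proof}
Number the vertices of each class from $1$ to $m$, so that $m\leq r$. We define $3r$ items, each of which is a vector in $\Z_{\geq0}^6$:
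\begin{itemize}
\item for each edge $(x,y)$, one item $(1,0,0,m-x,m-y,0)$;
\item for each vertex $x$ of the first class, $\deg x$ items $(0,1,0,x,0,\varepsilon)$;
\item for each vertex $y$ of the second class, $\deg y$ items $(0,0,1,0,y,1-\varepsilon)$.
\end{itemize}
Among the items of a given vertex exactly one has $\varepsilon=1$, and the others have $\varepsilon=0$. The sum of all items is $r\mathbf t$, where $\mathbf t=(1,1,1,m,m,1)$.

A set of items has sum $\mathbf t$ if and only if it consists of the item of an edge $(x,y)$, an item of $x$ and an item of $y$, the last two having the same $\varepsilon$. Suppose that the items are distributed into $r$ bins, each of sum $\mathbf t$. Then the edges whose bins have $\varepsilon=1$ form a perfect matching. Conversely, fix a perfect matching. There are $r!$ ways to place the edges in the bins, and the items with $\varepsilon=1$ are then forced. The remaining items of a vertex $v$ can be assigned to the remaining edges at $v$ in $(\deg v-1)!$ ways. So the number of distributions is the right-hand side of \eqref{eq:count}.

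Put $M=r^2(2r-1)$ and replace each vector $(v_1,\dots,v_6)$ by the integer $\sum_i v_iM^{i-1}$. Let $\nu$ consist of the integers obtained from the items, and let $b$ be the one obtained from $\mathbf t$. Every coordinate of $r\mathbf t$ is at most $r^2<M$, so no carries occur when items are added. A set of parts therefore has sum $b$ exactly when the corresponding vectors have sum $\mathbf t$. Finally $M^5\leq b<M^6$ and $b\equiv1\pmod M$.
\end{proof}

We write $\CT F$ for the constant term of a Laurent polynomial $F$.

\begin{lemma}\label{lem:ct}
Let $\mu\vdash ra$, and suppose that $B$ divides $a$ and all parts of $\mu$. Let $F$ be a Laurent polynomial in $x_1,\dots,x_r$ all of whose exponents have absolute value less than $B$. Then the coefficient of $(x_1\cdots x_r)^a$ in $p_\mu F$ equals $N_r(\mu)\CT F$.
\end{lemma}

\begin{proof}
All exponents in $p_\mu$ are multiples of $B$. A monomial of $F$ can thus contribute only if its exponents are multiples of $B$, that is, zero.
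\end{proof}

\subsection{The leading pole}

The next lemma is stated for a general notion of content, because we need it again for the orthogonal group. A congruence modulo a prime $p$ between rational numbers is understood in the ring of fractions with denominator prime to $p$.

\begin{lemma}\label{lem:isolation}
Let $c$ be an integer-valued function on boxes, let $u_\lambda\in\Q$, and put
\[
R(d)=\sum_{\lambda\vdash n}\frac{u_\lambda}{\prod_{\square\in\lambda}(d+c(\square))}.
\]
Suppose that a diagram $\rho\vdash n$ has exactly $r$ boxes with $c(\square)=\kappa$, and that every other diagram of size $n$ has fewer. Put
\[
L=u_\rho\prod_{\square\in\rho,\ c(\square)\neq\kappa}(c(\square)-\kappa)^{-1}.
\]
\begin{enumerate}
\item We have $\lim_{d\to-\kappa}(d+\kappa)^rR(d)=L$.
\item Let $d$ be an integer such that $p=|d+\kappa|$ is prime. Assume that $p$ divides no denominator of a $u_\lambda$, and no factor $d+c(\square)$ with $c(\square)\neq\kappa$ occurring in $R$. Then $(d+\kappa)^rR(d)\equiv L\pmod p$, and the factors $c(\square)-\kappa$ in $L$ are prime to $p$.
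\end{enumerate}
\end{lemma}

\begin{proof}
After multiplication by $(d+\kappa)^r$, no term has a factor $d+\kappa$ left in its denominator, and every term with $\lambda\neq\rho$ has one in its numerator. These terms vanish at $d=-\kappa$ in the first case, and modulo $p$ in the second. In the remaining term each factor $d+c(\square)$ becomes $c(\square)-\kappa$.
\end{proof}

\begin{proposition}\label{prop:poleU}
Let $\mu\vdash n=ra$, and suppose that some $B\geq r$ divides $a$ and all parts of $\mu$. Let $\rho=(a^r)$ be the rectangle with $r$ rows of length $a$, and let $\kappa=a-r$. Then Lemma \ref{lem:isolation} applies to $\Wg(\mu,d)$, with
\begin{equation}\label{eq:LU}
L=\frac{N_r(\mu)}{H_\rho\prod_{\square\in\rho,\ c(\square)\neq\kappa}(c(\square)-\kappa)}.
\end{equation}
\end{proposition}

\begin{proof}
The boxes of content $\kappa\geq0$ are $(i,i+\kappa)$ with $i\geq1$. A diagram has at least $r$ of them if and only if it contains the box $(r,a)$, that is, contains $\rho$. For a diagram of size $ra$ this means that it equals $\rho$, which has exactly $r$ such boxes.

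By the Frobenius formula, $\chi^\rho(\mu)$ is the coefficient of $(x_1\cdots x_r)^a$ in $p_\mu\prod_{i<j}(1-x_j/x_i)$. The product has constant term $1$, and its exponents have absolute value at most $r-1$. Lemma \ref{lem:ct} gives $\chi^\rho(\mu)=N_r(\mu)$.
\end{proof}

\subsection{Hardness}

In order to tie the dimension to the degree we need primes in an arithmetic progression. Linnik's theorem \cite[Chapter 18]{IK} states that every invertible residue class modulo $Q$ contains a prime of size $Q^{O(1)}$, with absolute implied constants.

\begin{lemma}\label{lem:primes}
Let $r\geq2$, and let $q,s$ be coprime integers with $q>3r$ and $|s|<q$. In time $q^{O(1)}$ one can find $r$ distinct odd primes of the form $qB+s$ with $2r\leq B\leq q^{O(1)}$.
\end{lemma}

\begin{proof}
For $2r\leq j<3r$ the integers $qj+s$ lie strictly between $2$ and $q^2$, and they represent distinct invertible classes modulo $q^2$. A prime in the class of $qj+s$ has the form $qB+s$ with $B\geq j$. By Linnik's theorem the least one is of size $q^{O(1)}$, and it can be found by trial division.
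\end{proof}

\begin{theorem}\label{thm:unitary}
The function $\mu\mapsto\Wg(\mu,n)$, where $\mu\vdash n$, is matching-hard. For every fixed integer $\gamma\geq1$, so is the function $\Wg(\mu,d)$ restricted to $d\geq n^\gamma$. Conversely, the rational function $\Wg(\mu,\cdot)$ can be computed in polynomial time with a $\SP$ oracle.
\end{theorem}

\begin{proof}
Given a graph $\Gamma$ with $r$ edges, take $b$ and $\nu$ from Proposition \ref{prop:packing}. For $B\geq2r$ put
\begin{equation}\label{eq:scaled}
\mu=B\nu,\qquad a=Bb,\qquad n=rBb.
\end{equation}
Then $\ell(\mu)=3r$ and $N_r(\mu)=N_r(\nu)$, and Proposition \ref{prop:poleU} applies with $\kappa=Bb-r>0$.

For $d\geq n^\gamma$ we take $B=2r$ and recover $\Wg(\mu,\cdot)$ by Lemma \ref{lem:interpolation}. Lemma \ref{lem:isolation}(1) gives $L$, and then \eqref{eq:LU} and \eqref{eq:count} give $\pmt(\Gamma)$.

For $d=n$ we have
\[
d+\kappa=(r+1)b\cdot B-r,
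\]
and $(r+1)b$ is prime to $r$. By Lemma \ref{lem:primes} we can find $r$ values of $B$, all of size $r^{O(1)}$, for which $p=d+\kappa$ takes distinct odd prime values. Fix one of them. Since $p>n$, it divides no $H_\lambda$. All factors $d+c(\square)$ lie in $[1,2n-1]$, so the only multiple of $p$ among them is $d+\kappa$. Therefore Lemma \ref{lem:isolation}(2) applies, and the single value $\Wg(\mu,n)$ determines $L$ modulo $p$. By \eqref{eq:LU} and \eqref{eq:count}, $L$ is $\pmt(\Gamma)$ times an explicit factor which is invertible modulo $p$. We thus obtain $\pmt(\Gamma)$ modulo $r$ distinct odd primes. As $0\leq\pmt(\Gamma)\leq2^r$, the Chinese remainder theorem determines it.

For the converse, recall from \cite{CS} that $(\Wg(x^{-1}y,d))_{x,y\in S_n}$ is the inverse of the matrix $(d^{\,n-l(x,y)})$, where $l(x,y)$ is $n$ minus the number of cycles of $x^{-1}y$. Expand the inverse as a geometric series. The coefficient of $d^{-n-t}$ in $\Wg(\sigma,d)$ is then the sum of $(-1)^s$ over all chains $e=x_0\neq x_1\neq\dots\neq x_s=\sigma$ with $\sum_i l(x_{i-1},x_i)=t$. Such chains have $s\leq t$, so the coefficient is a difference of two $\SP$ functions of $(\sigma,t)$. Lemma \ref{lem:interpolation} finishes the proof.
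\end{proof}

\begin{corollary}
It is $\SP$-hard to integrate a monomial in the entries $U_{ij}$ and their conjugates over $\U(n)$, even if it has degree $2n$ and no variable is repeated.
\end{corollary}

\begin{proof}
The monomial in \eqref{eq:monomial} with $d=n$ is of this kind.
\end{proof}

\subsection{Cumulants}

Put $\Wg(\varnothing,d)=1$ and define the cumulants $\Wg^c$ by
\[
\tau=\sum_\mu\Wg(\mu,d)\,\frac{p_\mu}{z_\mu},\qquad
\log\tau=\sum_{\mu\neq\varnothing}\Wg^c(\mu,d)\,\frac{p_\mu}{z_\mu}.
\]
Equivalently,
\begin{equation}\label{eq:moment-cumulant}
\Wg(\mu,d)=\sum_{\Pi}\prod_{V\in\Pi}\Wg^c(\mu_V,d),
\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\dots,\ell(\mu)\}$ and $\mu_V$ consists of the parts indexed by $V$. These cumulants were introduced in \cite{Col}. M\"obius inversion of \eqref{eq:moment-cumulant} shows that they form a tame family. It has exponentially many terms, so the hardness of $\Wg^c$ does not follow formally from that of $\Wg$.

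We use a determinant formula of a kind familiar from hypergeometric tau functions \cite{OS} and from Giambelli compatible measures \cite{BOS}. In Frobenius notation, $(\alpha|\beta)$ is the hook with arm $\alpha$ and leg $\beta$. Define matrices indexed by the nonnegative integers by
\begin{align}
S_{\alpha\beta}&=s_{(\alpha|\beta)}=\sum_{i=0}^{\beta}(-1)^ih_{\alpha+1+i}\,e_{\beta-i},\label{eq:S}\\
W_{\beta\alpha}&=\frac{1}{(\alpha+\beta+1)\,\alpha!\,\beta!\,\prod_{c=-\beta}^{\alpha}(d+c)}.\label{eq:W}
\end{align}

\begin{lemma}\label{lem:det}
As formal series in the power sums, $\tau=\det(1+SW)$, and therefore
\begin{equation}\label{eq:logdet}
\log\tau=\sum_{t\geq1}\frac{(-1)^{t-1}}{t}\Tr(SW)^t.
\end{equation}
For a positive integer $d$, the same formulas with $\beta$ restricted to $\beta<d$ hold for the truncated function.
\end{lemma}

\begin{proof}
By \eqref{eq:wgU} we have $\tau=\sum_\lambda s_\lambda/(H_\lambda C_\lambda(d))$. Write $\lambda=(\alpha_1,\dots,\alpha_k|\beta_1,\dots,\beta_k)$. Giambelli's formula says that $s_\lambda=\det(S_{\alpha_i\beta_j})$. Specializing it at $p_1=1$, $p_2=p_3=\dots=0$ gives
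\[
\frac1{H_\lambda}=\det\left(\frac1{(\alpha_i+\beta_j+1)\,\alpha_i!\,\beta_j!}\right).
\]
Also $C_\lambda(d)=\prod_i\big(\prod_{c=0}^{\alpha_i}(d+c)\prod_{c=1}^{\beta_i}(d-c)\big)$. Distributing these factors over the rows and the columns, we get $1/(H_\lambda C_\lambda(d))=\det(W_{\beta_j\alpha_i})$. The sum over $\lambda$ is now the expansion of $\det(1+SW)$ by principal minors and the Cauchy--Binet formula. The last assertion holds because $\ell(\lambda)=\beta_1+1$.
\end{proof}

\begin{proposition}\label{prop:poleC}
Under the assumptions of Proposition \ref{prop:poleU},
\[
\lim_{d\to-\kappa}(d+\kappa)^r\,\Wg^c(\mu,d)=\frac{(-1)^{r-1+r\kappa}}{r}\,\Tr(A^r)\,N_r(\mu),
\]
where $A$ is the matrix with the positive entries
\[
A_{ij}=\frac{1}{(a+i-j)\,(a-1-j)!\,(r-1-j)!\;i!\,(\kappa+i)!},\qquad 0\leq i,j<r.
\]
\end{proposition}

\begin{proof}
We may set $p_j=0$ whenever $B$ does not divide $j$, since this does not change the coefficient of $p_\mu$. Then every homogeneous symmetric function whose degree is not a multiple of $B$ becomes zero. The part of degree $ra$ of $\Tr(SW)^t$ is the sum of the products
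\[
S_{\alpha_1\beta_1}W_{\beta_1\alpha_2}\,S_{\alpha_2\beta_2}W_{\beta_2\alpha_3}\cdots S_{\alpha_t\beta_t}W_{\beta_t\alpha_1}
\]
with $\sum_i(\alpha_i+\beta_i+1)=ra$. The entry $W_{\beta\alpha}$ has a simple pole at $d=-\kappa$ if $\alpha\geq\kappa$, and no pole there otherwise.

Consider a nonzero product. If $\alpha_i\geq\kappa$, then $\alpha_i+\beta_i+1$ is a multiple of $B$ larger than $a-r\geq a-B$, so it is at least $a$. Hence the product has a pole of order at most $r$. The order is $r$ only if $t=r$ and, for every $i$, we have $\alpha_i=a-1-\beta_i$ with $0\leq\beta_i<r$. In that case $e_j=0$ for $0<j\leq\beta_i$, and \eqref{eq:S} reduces to $S_{\alpha_i\beta_i}=(-1)^{\beta_i}h_a$.

For $\alpha\geq\kappa$ the product of $c-\kappa$ over $-\beta\leq c\leq\alpha$, $c\neq\kappa$, equals $(-1)^{\kappa+\beta}(\kappa+\beta)!\,(\alpha-\kappa)!$. So for $0\leq i,j<r$ the residue of $W_{i,\,a-1-j}$ at $d=-\kappa$ is $(-1)^{\kappa+i}A_{ij}$. The signs $(-1)^{\beta_i}$ cancel, and the coefficient of $(d+\kappa)^{-r}$ in the part of degree $ra$ of \eqref{eq:logdet} is
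\[
\frac{(-1)^{r-1+r\kappa}}{r}\,\Tr(A^r)\,h_a^r.
\]
We conclude by \eqref{eq:har}.
\end{proof}

\begin{theorem}\label{thm:cumulant}
For every fixed integer $\gamma\geq1$, the function $\Wg^c(\mu,d)$ restricted to $d\geq n^\gamma$ is matching-hard.
\end{theorem}

\begin{proof}
Take $\mu$ as in \eqref{eq:scaled} with $B=2r$, and recover $\Wg^c(\mu,\cdot)$ by Lemma \ref{lem:interpolation}. The number $\Tr(A^r)$ is positive and computable in polynomial time. So Proposition \ref{prop:poleC} gives $N_r(\mu)$, and \eqref{eq:count} gives $\pmt(\Gamma)$.
\end{proof}

\subsection{An algorithm}

Let $n_j$ be the number of parts of $\mu$ equal to $j$, and put $K(\mu)=\prod_j(n_j+1)$. Clearly $K(\mu)\leq2^{\ell(\mu)}$. Also $K(\mu)\leq e^{O(\sqrt n)}$, because $K(\mu)$ counts the sub-multisets of $\mu$, and these are distinct partitions of size at most $n$. If the number of distinct parts is bounded, $K(\mu)$ is polynomial in $n$.

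\begin{theorem}\label{thm:algorithm}
For $d\geq n$ the values $\Wg(\mu,d)$ and $\Wg^c(\mu,d)$ can be computed in time $K(\mu)^2(n+\log d)^{O(1)}$. The same bound holds for the truncated function when $d<n$. In particular $\Wg(\mu,n)$ can be computed in time $4^{\ell(\mu)}n^{O(1)}$, whereas under $\ETH$ it cannot be computed in time $2^{o(\ell(\mu))}n^{O(1)}$.
\end{theorem}

\begin{proof}
We compute in the algebra $\Q[p_1,p_2,\dots]/(p_j^{\,n_j+1}:j\geq1)$. It has dimension $K(\mu)$, and passing to it does not change the coefficient of $p_\mu$. All homogeneous elements of degree larger than $n$ vanish in it. So in Lemma \ref{lem:det} only the indices $\alpha<n$, $\beta<\min(n,d)$ and $t\leq n$ matter.

The elements $h_j$ and $e_j$ are the sums of $p_\nu/z_\nu$ and of $(-1)^{j-\ell(\nu)}p_\nu/z_\nu$ over the sub-multisets $\nu$ of $\mu$ of size $j$. From them, \eqref{eq:S} and \eqref{eq:logdet} give $\log\tau$, and the exponential series gives $\tau$. This takes $n^{O(1)}$ operations in the algebra, each of which costs $K(\mu)^2n^{O(1)}$ rational operations.

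The coefficients of the entries of $S$ and $W$ have a common denominator of bit length $(n+\log d)^{O(1)}$. Every number which occurs is a sum of $\exp(n^{O(1)})$ products of $O(n)$ such coefficients and reciprocals of integers up to $n$. Its bit length is therefore polynomial as well. The lower bound follows from Theorem \ref{thm:unitary}.
\end{proof}

\section{Complexity for orthogonal groups}

\subsection{Character expansion}

For $d\geq n$ and $\sigma\in S_n$ of type $\mu$, the orthogonal Weingarten function is
\begin{equation}\label{eq:monomialO}
\Wg^{\Ort}(\mu,d)=\int_{\Ort(d)}\prod_{i=1}^nO_{ii}\,O_{i\sigma(i)}\;dO.
\end{equation}
By \cite{CS}, its values are the entries of the inverse of the matrix $(d^{\,n-l(x,y)})$, where $x,y$ run over the pairings of $2n$ points and $n-l(x,y)$ is the number of loops in $x\cup y$. Collins and Matsumoto \cite{CM09} proved that
\begin{equation}\label{eq:wgO}
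\Wg^{\Ort}(\mu,d)=\frac{2^nn!}{(2n)!}\sum_{\lambda\vdash n}\frac{f^{2\lambda}\,\omega^\lambda_\mu}{\prod_{\square\in\lambda}(d+c'(\square))},
\qquad c'(i,j)=2j-i-1.
\end{equation}
Here $f^{2\lambda}$ is the dimension of the irreducible representation of $S_{2n}$ of shape $2\lambda$. The zonal spherical function $\omega^\lambda_\mu$ is the average of $\chi^{2\lambda}$ over a coset of type $\mu$ of the hyperoctahedral group, which has order $2^nn!$. Thus the numerators
\[
u_\lambda=\frac{2^nn!}{(2n)!}\,f^{2\lambda}\,\omega^\lambda_\mu
\]
belong to $\frac1{(2n)!}\Z$. Since $-n<c'\leq2n-2$ on every diagram of size $n$, the family \eqref{eq:wgO} is tame.

\subsection{The leading pole}

We need the following facts on the Jack functions $P_\lambda^{(\alpha)}$; see \cite[Sections VI.10 and VII.2]{Mac}. Let $Q_\lambda^{(\alpha)}$ be the dual basis for the scalar product in which the $p_\mu$ are orthogonal with $\langle p_\mu,p_\mu\rangle_\alpha=\alpha^{\ell(\mu)}z_\mu$.
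\begin{enumerate}
\item The automorphism $p_j\mapsto(-1)^{j-1}\alpha p_j$ sends $P_\lambda^{(\alpha)}$ to $Q_{\lambda'}^{(1/\alpha)}$.
\item In $r$ variables, $P_\lambda^{(\alpha)}$ vanishes if $\ell(\lambda)>r$, and $P^{(\alpha)}_{(a^r)}=(x_1\cdots x_r)^a$. The $P_\lambda^{(1/2)}$ with $\ell(\lambda)\leq r$ are orthogonal for the form $\CT\big(f(x)g(x^{-1})F(x)\big)$, where $F=\prod_{i\neq j}(1-x_i/x_j)^2$.
\item With $g_\lambda=\prod_{\square\in\lambda}(2\operatorname{arm}(\square)+\operatorname{leg}(\square)+1)$, we have
\[
g_\lambda P_\lambda^{(2)}=\sum_{\mu\vdash n}2^{\,n-\ell(\mu)}\,n!\;\omega_\mu^\lambda\,\frac{p_\mu}{z_\mu}.
\]
\end{enumerate}

This time we use a rectangle with few columns. After transposition it is governed by the weight $F$, which is a Laurent polynomial, so that Lemma \ref{lem:ct} applies.

\begin{proposition}\label{prop:poleO}
Let $\mu\vdash n=ra$, and suppose that some $B\geq2r-1$ divides $a$ and all parts of $\mu$. Let $\rho=(r^a)$ be the rectangle with $a$ rows of length $r$, and let $k=a-2r+1$. Then Lemma \ref{lem:isolation} applies to $\Wg^{\Ort}(\mu,d)$ with the content $c'$ and $\kappa=-k$, and
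\begin{equation}\label{eq:LO}
L=\frac{(-1)^{n-\ell(\mu)}\,2^{\ell(\mu)}\,f^{2\rho}\,g_\rho}{(2n)!\,\prod_{\square\in\rho,\ c'(\square)\neq-k}(c'(\square)+k)}\;N_r(\mu).
\end{equation}
\end{proposition}

\begin{proof}
We have $k\geq0$, and the boxes with $c'=-k$ are $(2j+k-1,j)$ with $j\geq1$. The $r$-th of them is $(a,r)$. As before, $\rho$ has exactly $r$ such boxes and every other diagram of size $n$ has fewer.

Let $\theta$ be the coefficient of $P^{(1/2)}_{(a^r)}$ in the expansion of $p_\mu$ in the basis $P^{(1/2)}$. By facts (1) and (3),
\[
\theta=\big\langle p_\mu,Q^{(1/2)}_{\rho'}\big\rangle_{1/2}=\frac{(-2)^{n-\ell(\mu)}\,n!\;\omega^\rho_\mu}{g_\rho}.
\]
By fact (2), $\theta\CT F$ is the coefficient of $(x_1\cdots x_r)^a$ in $p_\mu F$. The exponents of $F$ have absolute value at most $2(r-1)<B$. Moreover $\CT F>0$, because $F$ is nonnegative and not identically zero on the torus. Lemma \ref{lem:ct} gives $\theta=N_r(\mu)$. Substituting the resulting value of $\omega^\rho_\mu$ in $u_\rho$, we obtain \eqref{eq:LO}.
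\end{proof}

\subsection{Hardness}

\begin{theorem}\label{thm:orthogonal}
The function $\mu\mapsto\Wg^{\Ort}(\mu,3n)$ is matching-hard. For every fixed integer $\gamma\geq1$, so is $\Wg^{\Ort}(\mu,d)$ restricted to $d\geq n^\gamma$. Conversely, the rational function $\Wg^{\Ort}(\mu,\cdot)$ can be computed in polynomial time with a $\SP$ oracle.
\end{theorem}

\begin{proof}
Take $\mu$ as in \eqref{eq:scaled}, so that $k=Bb-2r+1>0$. The factor multiplying $N_r(\mu)$ in \eqref{eq:LO} is nonzero, and by the hook formula it is computable in polynomial time. The second assertion follows from Lemmas \ref{lem:interpolation} and \ref{lem:isolation}(1). The third is proved as in Theorem \ref{thm:unitary}, with chains of pairings in place of chains of permutations.

For $d=3n$ we have
\[
d-k=(3r-1)b\cdot B+(2r-1),
\]
and $(3r-1)b$ is prime to $2r-1$. Lemma \ref{lem:primes} provides $r$ values of $B$ for which $p=d-k$ takes distinct odd prime values. Since $k<a\leq n/2$, we have $p>5n/2$. So $p$ divides no denominator of a $u_\lambda$. All factors $d+c'(\square)$ lie in $[2n+1,5n-2]$, and the only multiple of $p$ in this interval is $p$ itself. Hence Lemma \ref{lem:isolation}(2) gives $L$ modulo $p$. The number $f^{2\rho}$ divides $(2n)!$, and all factors of $g_\rho$ are at most $2n$. Thus $L$ is $\pmt(\Gamma)$ times an explicit factor which is invertible modulo $p$, and we conclude by the Chinese remainder theorem.
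\end{proof}

The partitions in this proof have no part equal to $1$, so no entry is repeated in \eqref{eq:monomialO}. It is therefore $\SP$-hard to integrate a product of distinct matrix entries over the orthogonal group.

\section{Complexity for symplectic groups}

Let $\Smp(d)\subset\U(2d)$ be the compact symplectic group. Its Weingarten function is obtained from the orthogonal one at a negative dimension \cite{CS}. In the normalization of \cite{Mat}, for $d\geq n$ and $\sigma\in S_{2n}$ of coset type $\mu$,
\begin{equation}\label{eq:wgSp}
\Wg^{\Smp}(\sigma,d)=(-1)^n\sgn(\sigma)\,\Wg^{\Ort}(\mu,-2d),
\end{equation}
where the right-hand side is the rational function \eqref{eq:wgO}. Given $\mu$, a permutation of this coset type and its sign are easy to compute.

\begin{theorem}\label{thm:symplectic}
The function $\sigma\mapsto\Wg^{\Smp}(\sigma,n)$, where $\sigma\in S_{2n}$, is matching-hard with respect to the coset type. The rational function $\Wg^{\Smp}(\sigma,\cdot)$ can be computed in polynomial time with a $\SP$ oracle.
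\end{theorem}

\begin{proof}
The second assertion follows from \eqref{eq:wgSp} and Theorem \ref{thm:orthogonal}. For the first, we repeat the last part of the preceding proof at the point $-2n$. Now
\[
|-2n-k|=(2r+1)b\cdot B-(2r-1),
\]
and $(2r+1)b$ is prime to $2r-1$, so Lemma \ref{lem:primes} applies. If $p=2n+k$ is prime, then $p>2n$. The numbers $2n-c'(\square)$ lie in $[2,3n-1]$, where the only multiple of $p$ is $p$ itself. Lemma \ref{lem:isolation}(2) gives $L$ modulo $p$, and the rest of the argument is unchanged.
\end{proof}

\section{Monotone factorizations and Hurwitz numbers}

A \emph{monotone factorization} of $\sigma\in S_n$ of length $t$ is an expression
\[
\sigma=(i_1\,j_1)\cdots(i_t\,j_t),\qquad i_s<j_s,\quad j_1\leq\dots\leq j_t.
\]
Let $w_t(\mu)$ be the number of such factorizations for $\sigma$ of type $\mu$. Novak \cite{Nov} and Matsumoto and Novak \cite{MN} showed that it depends only on $\mu$ and $t$, and that
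\begin{equation}\label{eq:monotone}
\Wg(\mu,d)=\sum_{t\geq0}(-1)^t\,w_t(\mu)\,d^{-n-t}.
\end{equation}
Let $w^c_t(\mu)$ count those factorizations whose transpositions generate a transitive group. The monotone Hurwitz number of genus $g$, introduced by Goulden, Guay-Paquet and Novak \cite{GGN}, is $n!\,w^c_t(\mu)/z_\mu$ with $t=n+\ell(\mu)+2g-2$. For other values of $t$ we have $w_t^c(\mu)=0$.

\begin{theorem}\label{thm:hurwitz}
The functions $w_t(\mu)$ and $w_t^c(\mu)$, and the monotone Hurwitz numbers as a function of $(\mu,g)$, are matching-hard. They are $\SP$-complete under polynomial time Turing reductions, and they can be computed in time $K(\mu)^2(n+t)^{O(1)}$.
\end{theorem}

\begin{proof}
All three functions count objects of polynomial size which can be recognized in polynomial time, so they lie in $\SP$.

A monotone factorization restricts to a transitive one on each orbit of the group it generates. Any family of such restrictions comes from exactly one monotone factorization, because transpositions in different orbits have different larger entries. Comparing with \eqref{eq:moment-cumulant} and \eqref{eq:monotone}, we get
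\[
\Wg^c(\mu,d)=\sum_{t\geq0}(-1)^t\,w^c_t(\mu)\,d^{-n-t}.
\]
By Lemma \ref{lem:interpolation}, the numbers $w_t(\mu)$ with $t\leq\delta$ determine $\Wg(\mu,\cdot)$ in polynomial time, and the numbers $w_t^c(\mu)$ determine $\Wg^c(\mu,\cdot)$. Hardness follows from Theorems \ref{thm:unitary} and \ref{thm:cumulant}. Conversely, Theorem \ref{thm:algorithm} and interpolation give the two rational functions, which we expand at infinity.
\end{proof}

\begin{remark}
All our lower bounds concern exact values. We do not know whether $\Wg(\mu,n)$ can be approximated within a factor $1+\varepsilon$ in polynomial time. We also leave open the hardness of the truncated function for $d$ much smaller than $n$, and the optimality of the bound $e^{O(\sqrt n)}$ as a function of $n$ alone.
\end{remark}

\section{Examples of leading poles}

The formulas above can be checked on small cases. For the unitary group,
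\begin{align*}
\Wg((2),d)&=\frac{-1}{d(d^2-1)},\\
\Wg((2,2),d)&=\frac{d^2+6}{d^2(d^2-1)(d^2-4)(d^2-9)},\\
\Wg((4),d)&=\frac{-5}{d(d^2-1)(d^2-4)(d^2-9)}.
\end{align*}
Take $r=a=B=2$, so that $\kappa=0$ and \eqref{eq:LU} reads $L=-N_2(\mu)/12$. The partition $(2,2)$ has two packings, and the coefficient of $d^{-2}$ at $d=0$ is indeed $-1/6$. The partition $(4)$ has none, and its pole at $0$ is simple. At the prime $d=5$ we find $25\Wg((2,2),5)=31/8064\equiv-1/6\pmod5$, as Lemma \ref{lem:isolation}(2) predicts.

For the cumulant $\Wg^c((2,2),d)=\Wg((2,2),d)-\Wg((2),d)^2$, the coefficient of $d^{-2}$ at $d=0$ is $-7/6$. This agrees with Proposition \ref{prop:poleC}, since
\[
A=\begin{pmatrix}1/2&1\\1/3&1/2\end{pmatrix},\qquad\Tr(A^2)=\frac76.
\]

For the orthogonal group, the table in \cite{CS} gives
\[
\Wg^{\Ort}((4),d)=\frac{-5d-6}{E(d)},\qquad\Wg^{\Ort}((2,2),d)=\frac{d^2+5d+18}{E(d)},
\]
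where $E(d)=d(d+1)(d+2)(d+4)(d+6)(d-1)(d-2)(d-3)$. The residues at $d=3$ are $-1/360$ and $1/180$. These are the values of \eqref{eq:LO} for $r=1$, $a=4$ and $k=3$.

\end{document}
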